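\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gt}{\tilde\g}
\newcommand{\nt}{\tilde\n}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathsf C}
\newcommand{\sym}{\mathsf s}
\newcommand{\ox}{\otimes}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

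\begin{document}
\title[Cyclotomic arrangements and finite-order automorphisms]{Cyclotomic discriminantal arrangements and\\ finite-order automorphisms of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko and Young matched the geometric form of a cyclotomic discriminantal arrangement with the Shapovalov form of a central extension of the subalgebra fixed by a diagram automorphism. We prove this for every finite-order automorphism preserving the triangular decomposition, give a trace formula for the cocycle, and describe the Aomoto differential by a cobracket. For nontrivial automorphisms of indecomposable Kac--Moody algebras we decide when the extension splits: always in finite type, never in indefinite type, and in affine type exactly when certain dual Coxeter numbers agree.

As a consequence, isolated solutions of the cyclotomic Bethe equations give nonzero Bethe vectors for every automorphism.
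\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}
Schechtman and Varchenko \cite{SV} found a dictionary between discriminantal arrangements and Lie algebras of Kac--Moody type. Flags correspond to Lie algebra chains, the geometric form to the Shapovalov form, and the Aomoto differential to a cobracket. This dictionary underlies the hypergeometric solutions of the KZ equations and the Bethe ansatz for the Gaudin model.

Vicedo and Young \cite{ViY} attached a cyclotomic Gaudin model to any finite-order automorphism $\si$ of a simple Lie algebra. For \emph{diagram} automorphisms, Varchenko and Young \cite{VY} built the corresponding dictionary. Their main result, \cite[Theorem 1.3]{VY}, identifies the geometric form with the Shapovalov form for a central extension of the fixed-point subalgebra. We know of no later improvement of it.

That theorem leaves three questions. First, does it hold for the other automorphisms allowed in \cite{ViY}? Second, what is the cocycle, and when is it needed? In \cite{VY} it is defined by a sum over tuples of hyperplanes, and is shown to vanish under some sufficient conditions and to be nonzero in one example. Third, what is the Aomoto differential in Lie-theoretic terms? This is asked in the remark following the main theorem in \cite[\S7]{VY}. We answer these questions.

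\subsection{Cartan data and the cocycle}
Let $\h$ be a finite-dimensional complex vector space with a non-degenerate symmetric form $(\cdot,\cdot)$, which identifies $\beta\in\h^*$ with $h_\beta\in\h$. Let $\alpha_1,\dots,\alpha_R\in\h^*$ be linearly independent. Let $\g=\n\oplus\h\oplus\n_+$ be generated by the abelian algebra $\h$ and elements $F_i$, $E_i$ of weights $-\alpha_i$, $\alpha_i$, subject only to $[E_i,F_j]=\delta_{ij}h_{\alpha_i}$. The subalgebras $\n$ and $\n_+$ are free on the $F_i$ and the $E_i$. Let $K$ be the invariant symmetric form extending $(\cdot,\cdot)$ with $K(E_i,F_j)=\delta_{ij}$. Tildes denote images in $\gt=\g/\ker K$. Let $\varphi$ be the anti-involution fixing $\h$ and exchanging $E_i$ with $F_i$.

Let $\si$ be an automorphism of $\g$ with $\si^T=1$ that acts on $\h$ by an isometry and satisfies
\[
\si F_i=\tau_iF_{\si(i)},\qquad \si E_i=\tau_i^{-1}E_{\si(i)},\qquad \tau_i\in\C^\times .
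\]
Diagram automorphisms are the case $\tau_i=1$. Every finite-order automorphism of a finite-dimensional simple Lie algebra has this form for suitable generators \cite[Proposition 8.1]{Kac}.

Put $P=\frac1T\sum_{k\in\Z_T}\si^k$, identify $(\h^\si)^*$ with $P\h^*$, and let $Q=\sum_i\Z_{\ge0}P\alpha_i$. A vector in $\n$ has \emph{degree} $\beta\in Q$ if $\h^\si$ acts on it by $-\beta$. We write $\gamma\le\beta$ if $\beta-\gamma\in Q$, and $\hgt\beta$ for the sum of the coefficients of $\beta$. Choose $\rho\in\h^*$ and $\varrho\in P\h^*$ with
\[
(\rho,\alpha_i)=\tfrac12(\alpha_i,\alpha_i),\qquad(\varrho,P\alpha_i)=\tfrac12(P\alpha_i,P\alpha_i).
\]
For $x\in\n^\si$ of degree $\beta$ and $y\in\n_+^\si$ of the opposite $\h^\si$-weight, define
\begin{equation}\label{Om}
\Omega(y,x)=-\Omega(x,y)=\varrho([y,x])-\frac12\sum_{0<\gamma\le\beta}\tr\big(\ad x\,\ad y\,\big|\,\nt^\si_\gamma\big).
\end{equation}
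Let $\Omega$ vanish on all other pairs of weight spaces of $\g^\si$. Up to sign, the trace term is the Kac--Peterson cocycle of $\gt^\si$; see \cite{Me}. Let $\dot\g^\si=\g^\si\oplus\C\mathsf k$ be the central extension with bracket $[y,x]+\Omega(y,x)\mathsf k$.

\subsection{Cyclotomic discriminantal arrangements}\label{arr}
Fix $\Lambda_0\in P\h^*$, $\Lambda_1,\dots,\Lambda_N\in\h^*$ and $\lambda\in Q$. Choose one node in each $\si$-orbit, and write $\lambda=\sum_{i=1}^mP\alpha_{[i]}$, where each $[i]$ is a chosen node. Put $\alpha_{k,i}=\si^k\alpha_{[i]}$. Let $\omega$ be a primitive $T$th root of unity, and let $z_1,\dots,z_N\in\C^\times$ have distinct $T$th powers. The arrangement $\mathcal C$ in $\C^m$ has the following hyperplanes and weights, where $k,l\in\Z_T$:
\begin{equation}\label{wts}
\begin{aligned}
\omega^kt_i&=\omega^lt_{i'}\quad(i\ne i'),&\qquad&\text{weight }-(\alpha_{k,i},\alpha_{l,i'}),\\
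\omega^kt_i&=z_j,&&\text{weight }(\alpha_{k,i},\Lambda_j),\\
t_i&=0,&&\text{weight }T(\alpha_{0,i},\Lambda_0).
\end{aligned}
\end{equation}
Let $\F^\bullet$ be its flag complex and $G$ its geometric form (\S\ref{hyp}).

Let $W$ be the group of substitutions $g:t_i\mapsto\omega^{k_i}t_{s(i)}$ such that the permutation $s$ satisfies $[s(i)]=[i]$ and $\si^{k_i}$ fixes the node $[i]$. It preserves the weighted arrangement. Write $\si^{k_i}F_{[i]}=\chi_iF_{[i]}$, and set $\chi(g)=\prod_i\chi_i$ and $\sgn g=\sgn s$. Define
\[
\F_\chi=\{X\in\F: gX=\sgn(g)\chi(g)X\text{ for all }g\in W\}.
\]

\subsection{Main result: Shapovalov and geometric forms}
Let $M_j$ be the Verma module over $\g$ with highest weight $\Lambda_j$, $1\le j\le N$. Let $M_0$ be the Verma module over $\dot\g^\si$ with highest weight $\Lambda_0$ and $\mathsf k=1$. Their generators $v_j$ are given degree $0$. Put
\[
M=M_0\ox\dots\ox M_N,\qquad C_p=\big(\textstyle\bigwedge^p\n^\si\ox M\big)_\lambda .
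\]
The $C_p$ form the degree $\lambda$ part of the standard chain complex of $\n^\si$.

In general $\varphi$ does not preserve $\g^\si$. We therefore also use $\si'=\varphi\si\varphi$, which has $\tau_i^{-1}$ in place of $\tau_i$, and mark the objects attached to it by primes. Define $S(u,x)=K(\varphi u,x)$ on $\n$. On $M_j'\times M_j$, let $S(Av_j,w)$ be the coefficient of $v_j$ in $\varphi(A)w$, where $A\in U(\n)$, or $A\in U(\n^{\si'})$ if $j=0$. The \emph{Shapovalov pairing} $S:C'_p\times C_p\to\C$ is the tensor product of these pairings with the determinant of $\frac1TS$ on the exterior powers.

\begin{thm}\label{main}
The following hold for every $\si$ as above and all $\Lambda_0,\dots,\Lambda_N,\lambda$.
\begin{enumerate}[(i)]
\item The form $\Omega$ is a cocycle.
\item There are isomorphisms of complexes $\pi:\F^{m-\bullet}_\chi\to C_\bullet$ and $\pi':\F^{m-\bullet}_{\chi^{-1}}\to C'_\bullet$ with
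\[
S(\pi'X',\pi X)=|W|\,G(X',X).
\]
\item The maps $\delta^\si$ and $\Delta$ of \S\ref{cartan} make the restricted dual $(\n^\si)^*$ a Lie algebra and $M^*$ a module over it. The transpose of $\pi$ is an isomorphism from the degree $\lambda$ part of its standard chain complex to the component $(\F_\chi)^*$ of the Aomoto complex.
\end{enumerate}
\end{thm}

The cocycle is forced by (ii), because
\begin{equation}\label{forced}
S(\varphi(y)v_0,xv_0)=\Lambda_0([y,x])+\Omega(y,x).
\end{equation}
At $\Lambda_0=0$, this recovers the geometric definition of the cocycle in \cite{VY}. So for diagram automorphisms \eqref{Om} computes that cocycle, up to signs: our weights are normalized differently and have the opposite sign, and reversing all weights multiplies $G$ by $(-1)^k$ on $\F^k$.

\subsection{Special cases: finite, affine and indefinite type}
By \eqref{forced}, the extension can be traded for a shift of $\Lambda_0$ exactly when $\Omega$ is a coboundary.

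\begin{thm}\label{types}
Let $\gt$ be a Kac--Moody algebra with connected Dynkin diagram, and let $\si$ act nontrivially on $\n$.
\begin{enumerate}[(i)]
\item In finite type, $\Omega(y,x)=(\varrho-\rho_\si)([y,x])$, where $\rho_\si$ is half the sum of the positive roots of $\gt^\si$.
\item In affine type, $\Omega$ is a coboundary if and only if the dual Coxeter numbers $g_\Sigma$ of the null components of $\gt^\si$, defined in \S\ref{aff}, are all equal.
\item In indefinite type, $\Omega$ is not a coboundary, and $\gt^\si$ is not finitely generated.
\item If $\si$ is a diagram automorphism, then $\Omega$ is a coboundary only if it is zero. It is zero if and only if either $\nt^\si$ is generated by the orbit sums of the $F_i$, or the diagram is $A^{(1)}_n$ and $\si$ is transitive on its nodes.
\end{enumerate}
\end{thm}

Part (iv) contains the converse, with one family of exceptions, to the vanishing criterion in \cite[\S8]{VY}. The second claim in (iii) is an analogue of Bryant's theorem \cite{Br} on fixed points in free Lie algebras.

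\subsection{Bethe vectors}
The next result was proved for diagram automorphisms in \cite[\S9]{VY}.

\begin{thm}\label{bethe}
Let $\gt$ be finite-dimensional and simple, and let $\si$ be any automorphism with $\si^T=1$. Let $t$ be an isolated solution of the cyclotomic Bethe equations of \cite{ViY} lying on no hyperplane of $\mathcal C$. Then the Bethe vector $\psi_\Gamma(t)$ has nonzero image in the tensor product $\bigotimes_{j=1}^NL(\Lambda_j)$ of irreducible modules.
\end{thm}

\subsection{Structure of the paper}
In \S\ref{hyp} we characterize the Aomoto differential by a Laplacian identity. In \S\ref{cartan} we prove the same identity for Lie algebra chains; the extension is exactly what makes it hold at the origin. This is a version of Kostant's formula \cite{Ko}, known for Kac--Moody algebras (see \cite{FW}). The two sides are compared in \S\ref{cyc} and \S\ref{symm}, using the chain model and symmetrization of \cite{SV,VY}. Theorem \ref{types} is proved in \S\ref{prop}, and Theorem \ref{bethe} in \S\ref{wf}.

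\section{Hyperplane arrangements}\label{hyp}
\subsection{Flags and the geometric form}
We use the following facts from \cite{SV}, summarized in \cite[\S2]{VY}. Take any arrangement in $\C^m$ with weights $a(H)$. An \emph{edge} is a non-empty intersection of hyperplanes. The space $\F^k$ is spanned by flags of edges $\C^m=L^0\supset\dots\supset L^k$ with $L^i$ of codimension $i$. The relations say that the flags filling a given interior gap sum to zero. Sorting by the last edge gives $\F=\bigoplus_L\F_L$. The differential $d$ appends one edge in all possible ways.

The dual of $\F^k$ is the Orlik--Solomon space $\mathcal A^k$. A flag pairs with $H_1\wedge\dots\wedge H_k$ to $\sgn s$ if $L^i=H_{s(1)}\cap\dots\cap H_{s(i)}$ for all $i$, and to zero if there is no such permutation $s$. The Aomoto differential is right multiplication by $\sum_Ha(H)H$. Let $\partial:\F^k\to\F^{k-1}$ be its transpose. The geometric form is
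\[
G(X',X)=\sum_{\{H_1,\dots,H_k\}}a(H_1)\cdots a(H_k)\,\langle X',H_1\wedge\dots\wedge H_k\rangle\langle X,H_1\wedge\dots\wedge H_k\rangle .
\]
It satisfies
\begin{equation}\label{Gax}
G(\C^m,\C^m)=1,\qquad G(\F_L,\F_{L'})=0\ \ (L\ne L'),\qquad G(dX',X)=G(X',\partial X).
\end{equation}

\subsection{The local Laplacian}
For an edge $L$ put $\F[L]=\bigoplus_{L'\supseteq L}\F_{L'}$ and $a(L)=\sum_{H\supseteq L}a(H)$. Then $\F[L]$ is the flag complex of the hyperplanes containing $L$. Its differential $d_L$ is $d$ followed by projection, and $\partial$ preserves it. The transpose of $d_L$ is the odd derivation, acting from the right, that sends each $H\supseteq L$ to $1$. The Leibniz rule therefore gives
\begin{equation}\label{lap}
d_L\partial+\partial d_L=a(L)\quad\text{on }\F[L].
\end{equation}
Taking all weights equal to $1$ shows that $\F[L]$ is acyclic for $L\ne\C^m$.

\begin{lem}\label{uniq}
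Let $\partial_1$ be an operator of degree $-1$ on $\F$ that preserves each $\F[L]$. Suppose that, for each $L$ of codimension $k\ge1$, it satisfies \eqref{lap} on $\F^{k-1}[L]$. Then $\partial_1=\partial$. Moreover, $G$ is the only bilinear form satisfying \eqref{Gax}.
\end{lem}
\begin{proof}
Every element of $\F_L$ is $d_LX$ for some $X\in\F^{k-1}[L]$. Both claims follow by induction on $k$ from
\[
\partial_1d_LX=a(L)X-d_L\partial_1X,\qquad G(d_LX,Y)=G(X,\partial Y)\quad(Y\in\F_L).\qedhere
\]
\end{proof}

\section{Cartan data and automorphism}\label{cartan}
\subsection{Cobrackets and the Laplacian}
Let $\m$ be a Lie algebra graded by the nonzero elements of a free abelian monoid, and let $b$ be a symmetric biadditive form on that monoid. Let $\delta:\m\to\m\ox\m$ be a degree-preserving map with skew-symmetric values such that, for $x\in\m_\beta$ and $y\in\m_\gamma$,
\begin{equation}\label{cob}
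\delta[x,y]=x\cdot\delta y-y\cdot\delta x-b(\beta,\gamma)(x\ox y-y\ox x).
\end{equation}
Here a dot denotes the diagonal action. Write $\delta x=x_{(1)}\ox x_{(2)}$, with summation understood, and put
\[
Bx=\tfrac12[x_{(1)},x_{(2)}],\qquad\partial x=\tfrac12\,x_{(2)}\wedge x_{(1)}.
\]
Given an $\m$-module $V$ and a map $\Delta:V\to\m\ox V$, define operators on $\bigwedge\m\ox V$ by
\begin{align*}
d(\xi\ox w)&=\sum_i(-1)^{i-1}\xi_i\ox x_iw+\sum_{i<j}(-1)^{i+j}\xi_{ij}\wedge[x_j,x_i]\ox w,\\
\partial(\xi\ox w)&=\xi\wedge\Delta w+\sum_i(-1)^{i-1}\xi_i\wedge\partial x_i\ox w .
\end{align*}
Here $\xi=x_p\wedge\dots\wedge x_1$, and subscripts on $\xi$ indicate omitted factors. Call a function $q$ on degrees \emph{quadratic} if $q(\beta+\gamma)=q(\beta)+q(\gamma)-b(\beta,\gamma)$. We also regard $q$ as an operator on graded spaces.

\begin{lem}\label{kost}
Let $q$ be quadratic, and put $U=U(\m)$.
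\begin{enumerate}[(i)]
\item The operator $q-B$ is a derivation of $\m$.
\item There is a unique $\Delta:U\to\m\ox U$ such that $\Delta1=0$ and, for $x\in\m_\beta$ and $w\in U_\gamma$,
\begin{equation}\label{coact}
\Delta(xw)=x\cdot\Delta w+x_{(1)}\ox x_{(2)}w+\big((q-B)x-b(\beta,\gamma)x\big)\ox w .
\end{equation}
\item With this $\Delta$, we have $d\partial+\partial d=q$ on $U$ and on $\m\ox U$.
\item If $B=q$, then $d\partial+\partial d=q$ on $\m$ and on $\bigwedge^2\m$, with trivial coefficients and $\Delta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Applying half the bracket to \eqref{cob} gives $B[x,y]=[Bx,y]+[x,By]-b(\beta,\gamma)[x,y]$.

(ii) Let $A_xw$ be the sum of the last two terms in \eqref{coact}. In the $\m$-module $\operatorname{Hom}(U,\m\ox U)$ we have, for $x\in\m_\beta$, $y\in\m_\gamma$ and $w\in U_\mu$,
\[
(x\cdot A_y)w=(x\cdot\delta y)(1\ox w)+\big([x,(q-B)y]-b(\gamma,\mu)[x,y]\big)\ox w+b(\beta,\gamma)\,y\ox xw .
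\]
By \eqref{cob} and (i), $A_{[x,y]}=x\cdot A_y-y\cdot A_x$. Hence $x(w,z)=(xw,\,x\cdot z+A_xw)$ is an action of $\m$ on $U\oplus(\m\ox U)$. Define $\Delta w$ to be the second component of $w(1,0)$.

(iii) In $U$ we have $x_{(1)}x_{(2)}=Bx$. So \eqref{coact} gives $d\Delta(xw)=x\,d\Delta w+(q(\beta)-b(\beta,\gamma))xw$, and $d\partial=q$ on $U$ by induction. Using this, we compute
\[
d\partial(x\ox w)=q(\gamma)\,x\ox w-x\cdot\Delta w-x_{(1)}\ox x_{(2)}w+Bx\ox w .
\]
Adding $\partial d(x\ox w)=\Delta(xw)$ gives $q(\beta+\gamma)\,x\ox w$.

(iv) We have $d\partial x=Bx$ and $dx=0$. On $\bigwedge^2\m$, add the identities
\begin{align*}
\partial d(x\wedge y)&=y\cdot\partial x-x\cdot\partial y-b(\beta,\gamma)\,x\wedge y,\\
d\partial(x\wedge y)&=x\cdot\partial y-y\cdot\partial x+Bx\wedge y+x\wedge By.\qedhere
\end{align*}
\end{proof}

\subsection{The cobrackets of $\n$ and $\n^\si$}
Grade $\n$ by the negatives of its $\h$-weights. Since $\n$ is free, there is a $1$-cocycle on $\h\oplus\n$, with values in its tensor square, that kills $\h$ and sends $F_i$ to $\frac12(F_i\ox h_{\alpha_i}-h_{\alpha_i}\ox F_i)$. By induction its value on $x$ of weight $-\beta$ is $\frac12(x\ox h_\beta-h_\beta\ox x)+\delta x$, where $\delta x\in\n\ox\n$, $\delta F_i=0$, and \eqref{cob} holds with $b=(\cdot,\cdot)$. This is the cobracket of \cite[\S6]{SV}. It commutes with $\si$. The function
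\[
c(\beta)=(\rho,\beta)-\tfrac12(\beta,\beta)
\]
is quadratic, and the derivation $c-B$ kills the generators. Hence $B=c$ on $\n$.

For $u\in\n$, let $\iota_u$ denote contraction of the first tensor factor with $S(u,\cdot)$. Let $u_x$ be the $\n$-component of $[\varphi x,u]$. Invariance of $K$ gives $S(u_x,z)=S(u,[x,z])$, so $\iota_{u_x}=\iota_u\circ(\ad x\ox1)$.

\begin{lem}\label{mixed}
For $u\in\n$ and $x\in\n$ of weight $-\beta$,
\begin{equation}\label{br}
[\varphi u,x]=\iota_u\delta x+S(u,x)h_\beta+\varphi(u_x).
\end{equation}
Consequently $S([u,u'],x)=(S\ox S)(u\ox u',\delta x)$.
\end{lem}
\begin{proof}
Only the $\n$-component of \eqref{br} needs proof. It is zero on both sides for $x=F_i$. If the formula holds for $x$ and for $y$ of weight $-\gamma$, then the $\n$-component of $[x,[\varphi u,y]]$ is
\[
\iota_u\big((1\ox\ad x)\delta y+(\beta,\gamma)\,y\ox x-(\ad y\ox1)\delta x\big).
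\]
Subtract the same expression with $x$ and $y$ exchanged. By \eqref{cob} the result is $\iota_u\delta[x,y]$. The last claim follows by pairing \eqref{br} with $\varphi u'$ under $K$.
\end{proof}

On $\n^\si$, graded by $Q$, put $\delta^\si=T(P\ox P)\delta$. It satisfies \eqref{cob} with $b=T(\cdot,\cdot)$. Indeed, for $x,y\in\n^\si$ the last term of \eqref{cob} for $\delta$ is the skew-symmetrization of $-\sum_e[h_e,x]\ox[h^e,y]$, where $h_e,h^e$ are dual bases of $\h$. Now use $P[h,x]=[Ph,x]$, and the fact that $P$ commutes with $\ad x$ and $\ad y$.

Let $B^\si$ be the operator $B$ of $\delta^\si$. By Lemma \ref{kost}(i),
\[
D=c^\si-B^\si,\qquad\text{where }c^\si(\beta)=T\big((\varrho,\beta)-\tfrac12(\beta,\beta)\big),
\]
is a derivation of $\n^\si$. Since $S(\si'u,\si x)=S(u,x)$, the projector $P'$ is the transpose of $P$.

\subsection{The cocycle}
\begin{prop}\label{coc}
For $y\in\n_+^\si$ and $x\in\n^\si$ we have $\Omega(y,x)=\frac1TK(y,Dx)$. The form $\Omega$ is a cocycle.
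\end{prop}
\begin{proof}
Let $x$ have degree $\beta$, and let $y$ have the opposite weight. Take homogeneous dual bases $x_e$ of $\nt^\si$ and $y_e$ of $\nt^\si_+$. By Lemma \ref{mixed}, the image of $(P\ox P)\delta x$ in $\nt\ox\nt$ is $\sum_ex_e\ox[y_e,x]$, summed over $0<\deg x_e<\beta$. Hence
\[
\tfrac1TK(y,B^\si x)=\tfrac12\sum_eK\big(y_e,[x,[y,x_e]]\big)=\tfrac12\sum_{0<\gamma<\beta}\tr(\ad x\ad y\,|\,\nt^\si_\gamma).
\]
Since $[y,x]=K(y,x)h_\beta$, the trace on $\nt^\si_\beta$ is $(\beta,\beta)K(y,x)$, and $\varrho([y,x])=(\varrho,\beta)K(y,x)$. This proves the formula.

For $u\in\n^{\si'}$, Lemma \ref{mixed} gives
\[
S(u,B^\si x)=\tfrac T2(S\ox S)(\delta u,(P\ox P)\delta x)=S(B^{\si'}u,x).
\]
So the derivation $D_+=\varphi D'\varphi$ of $\n^\si_+$ satisfies $K(D_+y,x)=K(y,Dx)$.

It suffices to check the cocycle identity on homogeneous triples of total weight zero. It is immediate if one member lies in $\h^\si$. For $y\in\n_+^\si$ and $x_1,x_2\in\n^\si$ it reads
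\[
K(y,D[x_1,x_2])=K([x_2,y],Dx_1)+K([y,x_1],Dx_2).
\]
This holds because $D$ is a derivation and $K$ is invariant. The remaining case follows in the same way from $D_+$.
\end{proof}

\subsection{Verma modules}
For $j\ge1$, let $\Delta_j$ on $M_j=U(\n)v_j$ be given by Lemma \ref{kost}(ii) for $(\n,\delta)$ and $q=c+(\Lambda_j,\cdot)$. Let $\Delta_0$ on $M_0=U(\n^\si)v_0$ be given by that lemma for $(\n^\si,\delta^\si)$ and $q=c^\si+T(\Lambda_0,\cdot)$. Put
\[
\Delta=\Delta_0+\sum_{j=1}^NT(P\ox1)\Delta_j:M\to\n^\si\ox M,
\]
where each summand acts on its own factor. With $\delta^\si$ and $\Delta$ we obtain $\partial:C_p\to C_{p+1}$.

\begin{lem}\label{adj}
We have $\varphi(u)w=\iota_u\Delta_jw$ for $u\in\n$, $w\in M_j$, $j\ge1$. We have $\varphi(u)w=\frac1T\iota_u\Delta_0w$ for $u\in\n^{\si'}$, $w\in M_0$. Consequently $S(d\xi',\xi)=S(\xi',\partial\xi)$ for $\xi'\in C'_{p+1}$ and $\xi\in C_p$.
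\end{lem}
\begin{proof}
Use induction on the degree. Let $x\in\n^\si_\beta$ and $w\in(M_0)_\gamma$. By \eqref{br} and Proposition \ref{coc},
\[
\varphi(u)xw=x\varphi(u)w+\varphi(u_x)w+(\iota_u\delta x)w+\Big(S(u,x)(\beta,\Lambda_0-\gamma)+\tfrac1TS(u,Dx)\Big)w .
\]
Here $u_x\in\n^{\si'}$, so the first two terms sum to $\frac1T\iota_u(x\cdot\Delta_0w)$. Also $\iota_u\delta x=\frac1T\iota_u\delta^\si x$. Since $q-B^\si=T(\Lambda_0,\cdot)+D$, the right side is $\frac1T\iota_u$ applied to \eqref{coact}. For $j\ge1$ the calculation is the same, without $D$ and the factors $T$.

Thus, with the pairing $\frac1TS$ on $\n^{\si'}\times\n^\si$, the map $\Delta$ is adjoint to the action. By Lemma \ref{mixed}, $\delta^\si$ is adjoint to the bracket. The last claim follows by expanding determinants.
\end{proof}

\section{Cyclotomic discriminantal arrangements}\label{cyc}
\subsection{Multilinear chains}
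We apply \S\ref{cartan} to auxiliary Cartan data. Enlarge $\h^*$ by an orthogonal summand $Z\oplus Z^*$ with its hyperbolic form, where $Z$ has basis $\epsilon_{k,i}$, $k\in\Z_T$, $1\le i\le m$. The simple roots $\alpha_{k,i}+\epsilon_{k,i}$ are linearly independent. Their inner products with one another and with the $\Lambda_j$ are those of the $\alpha_{k,i}$.

Let $\fa$ be the negative subalgebra, free on generators $f_{k,i}$. Extend $\si$ to a diagram automorphism by $\si\epsilon_{k,i}=\epsilon_{k+1,i}$ and $\si f_{k,i}=f_{k+1,i}$, and write $\bar x=\sum_k\si^kx$. Let $\CC_\bullet$ be the complex $C_\bullet$ for these data, in the degree in which each index $i$ occurs once. It carries $d$, $\partial$ and, since now $\si'=\si$, a bilinear form $S$.

An edge $L$ of $\mathcal C$ partitions the indices into blocks, called \emph{islands} in \cite{SV,VY}. On a \emph{swimming} island the numbers $\omega^{k(i)}t_i$ are equal to one another, for labels $k(i)$ defined up to a common shift. On the island \emph{at $z_j$} they all equal $z_j$. On the island \emph{at $0$} all $t_i$ vanish.

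Accordingly $\CC=\bigoplus_L\CC_L$. The space $\CC_L$ is spanned by the chains $\bar x_p\wedge\dots\wedge\bar x_1\ox w_0\ox\dots\ox w_N$ of the following kind. Each $x_s$ is a Lie monomial in the letters $f_{k(i),i}$ of one swimming island. For $j\ge1$, the factor $w_j$ is a word in the letters of the island at $z_j$. The factor $w_0$ involves exactly the indices of the island at $0$. Then $L$ has codimension $m-p$, and $d$ maps $\CC_L$ into the sum of the $\CC_{L'}$ with $L'$ of codimension one in $L$. Define $\CC[L]$ and $d_L$ as for flags.

\begin{lem}\label{prod}
The operator $\partial$ preserves $\CC[L]$. With its operators $d_L$ and $\partial$, the space $\CC[L]$ is the graded tensor product, over the islands, of the following complexes of Lemma \ref{kost}:
\begin{itemize}
\item for a swimming island, the multilinear part of $\bigwedge\fa$ in its letters, with $q=c$;
\item for the island at $z_j$, the multilinear part of $\bigwedge\fa\ox U(\fa)$ in its letters, with $q=c+(\Lambda_j,\cdot)$;
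\item for the island at $0$, the multilinear part of $\bigwedge\fa^\si\ox U(\fa^\si)$ in its indices, with $q=c^\si+T(\Lambda_0,\cdot)$.
\end{itemize}
The values of $q$ on the degrees of the islands sum to $a(L)$.
\end{lem}
\begin{proof}
An edge contains $L$ exactly when it is obtained by splitting the islands of $L$ separately. The identification is the exterior product, with $x\mapsto\bar x$ on islands of the first two kinds. On such an island, $d_L$ retains only the terms $k=0$ of
\[
[\bar x,\bar y]=\sum_k\overline{[x,\si^ky]},\qquad\bar xw=\sum_k(\si^kx)w .
\]
At $0$ it retains all terms. It discards all terms that join different islands. For $\partial$, note that $\delta^\si\bar x=\overline{x_{(1)}}\ox\overline{x_{(2)}}$, that $TPx=\bar x$, and that $\delta$ and $\Delta_j$ only redistribute letters.

Finally, each hyperplane containing $L$ involves just one island. On the degree of an island, $c$ takes the value $-\sum_{i<i'}(\alpha_{k(i),i},\alpha_{k(i'),i'})$, and $c^\si$ takes the value $-\sum_{i<i'}\sum_k(\alpha_{0,i},\alpha_{k,i'})$. Compare with \eqref{wts}.
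\end{proof}

\subsection{Comparison with flags}
The isomorphism $\psi$ below is that of \cite[\S4]{VY}. We include a short construction.

\begin{thm}\label{multi}
There is a unique isomorphism of complexes $\psi:\CC_\bullet\to\F^{m-\bullet}$ that maps each $\CC_L$ to $\F_L$ and sends $\bar f_{0,1}\wedge\dots\wedge\bar f_{0,m}\ox v_0\ox\dots\ox v_N$ to the trivial flag. It satisfies $\psi\partial=\partial\psi$ and $S=\psi^*G$.
\end{thm}
\begin{proof}
The complex $\bigwedge\m\ox U(\m)$ is acyclic in nonzero degrees. The homology of a free Lie algebra consists only of the constants and the generators. So Lemma \ref{prod} shows that $\CC[L]$ is acyclic for $L\ne\C^m$, as is $\F[L]$. Hence $\CC_L$ and $\F_L$ are each the cokernel of the preceding differential in the local complex. That differential involves only edges of smaller codimension. This constructs $\psi$ by induction, and shows that it is unique.

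On a graded tensor product, $d_L\partial+\partial d_L$ is the sum of the corresponding operators on the factors. In the next-to-last term of $\CC[L]$, every factor is in its last or next-to-last term. There Lemmas \ref{kost}(iii),(iv) and \ref{prod} give $d_L\partial+\partial d_L=a(L)$. By Lemma \ref{uniq}, $\psi\partial=\partial\psi$.

The form $S$ on $\fa$ and on $U(\fa)$ pairs only monomials in the same letters. On $U(\fa^\si)$ it pairs only elements involving the same indices. So distinct spaces $\CC_L$ are orthogonal. Also $\frac1TS(\bar f_{0,i},\bar f_{0,i})=1$. With Lemma \ref{adj}, this shows that $S$ satisfies \eqref{Gax}. Hence $S=\psi^*G$ by Lemma \ref{uniq}.
\end{proof}

\section{Symmetrization}\label{symm}
\subsection{Passing from $\fa$ to $\n$}
Define Lie algebra homomorphisms $\pi,\pi':\fa\to\n$ and $\jmath:\n\to\fa$ by
\[
\pi f_{k,i}=\si^kF_{[i]},\qquad\pi'f_{k,i}=\si'^kF_{[i]},\qquad\jmath F_s=\sum_{k,i}S(F_s,\pi f_{k,i})f_{k,i}.
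\]
Then $\pi\si=\si\pi$, $\pi'\si=\si'\pi'$ and $\jmath\si'=\si\jmath$. We get maps $\pi:\CC\to C$ and $\pi':\CC\to C'$. Let $\sym:C'\to\CC$ be the multilinear component of the map induced by $\jmath$.

The recursions \eqref{cob} and \eqref{coact} involve only $\si$ and inner products of roots and highest weights, all of which $\pi$ preserves. So $\pi$ commutes with $\delta$, $\delta^\si$ and the $\Delta_j$, and hence with $\partial$ as well as $d$. Furthermore
\begin{equation}\label{nat}
S(\xi',\pi\xi)=S(\sym\xi',\xi)\qquad(\xi'\in C',\ \xi\in\CC).
\end{equation}
Indeed, $S(u,\pi x)=S(\jmath u,x)$ holds on generators by definition. It extends to brackets by Lemma \ref{mixed}, and to Verma modules by Lemma \ref{adj}, using induction on the length of the first argument.

Let $g\in W$ act on $\fa$ by $f_{k,i}\mapsto f_{k+k_i,s(i)}$. Then $\pi g=\chi(g)\pi$ and $\pi'g=\chi(g)^{-1}\pi'$ on $\CC$. The uniqueness in Theorem \ref{multi} gives $\psi g=\sgn(g)\,g\psi$.

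\begin{lem}\label{pol}
We have $\sym\pi'=\sum_{g\in W}\chi(g)g$ and $\pi'\sym=|W|$.
\end{lem}
\begin{proof}
Embed exterior powers in tensor powers, and $\n^{\si'}$ and $U(\n^{\si'})$ in the free associative algebra $U(\n)$. Do the same for $\fa$. All the maps act letter by letter, so it suffices to check the identities on words of length $m$.

The map $\pi$ sends each multilinear word in the $f_{k,i}$ to a nonzero multiple of a word of degree $\lambda$, and all such words arise. Two multilinear words have proportional images exactly when they lie in one $W$-orbit, and $W$ acts freely on them. The same holds for $\pi'$. Since $S(\si'^kF_s,\si^kF_s)=1$, the coefficient of $gA$ in $\sym\pi'A$ is $\chi(g)$ for every multilinear word $A$. No other words occur. This is the first identity. It implies $\pi'\sym\pi'=|W|\pi'$, and $\pi'$ is surjective on the span of words.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
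Part (i) is Proposition \ref{coc}. Identify $\CC$ with $\F$ by $\psi$. By Lemma \ref{pol}, $\pi'$ restricts to an isomorphism $\F_{\chi^{-1}}\to C'$. Exchanging $\si$ and $\si'$, the same holds for $\pi:\F_\chi\to C$. By \eqref{nat} and Theorem \ref{multi},
\begin{equation}\label{avg}
S(\pi'X',\pi X)=\sum_{g\in W}\sgn(g)\chi(g)\,G(gX',X)\qquad(X',X\in\F).
\end{equation}
For $X'\in\F_{\chi^{-1}}$ this is (ii).

The map $\pi$ intertwines the transposed Aomoto differential with $\partial$. Hence $\partial^2=0$ on $C$, for every $\lambda$. On $\n^\si\ox v_0\ox\dots\ox v_N$ this is the Jacobi identity for the transpose of $\delta^\si$. On $M$ it is the module axiom for the transpose of $\Delta$. The transpose of $\partial$ is then the standard differential $d$ of this Lie algebra and module, which proves (iii). \qed

\section{Properties of the cocycle $\Omega$}\label{prop}
In this section $(\alpha_i,\alpha_i)>0$, and the numbers $2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ form a generalized Cartan matrix.

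\subsection{Simple roots and Weyl vectors}
The product of the $\tau_i$ over an orbit is a root of unity. So we may rescale the generators to make $|\tau_i|=1$; this changes neither $K$ nor $\Omega$. Let $x\mapsto x^*$ be the antilinear anti-isomorphism $\nt\to\nt_+$ with $F_i^*=E_i$. The Hermitian form $\langle x,y\rangle=K(x^*,y)$ is positive definite on $\nt$ \cite[Theorem 11.7]{Kac}, and $\si$ is unitary.

By Lemma \ref{mixed}, $\delta$ descends to $\nt$, where it is adjoint to the bracket. Hence $D$ descends to a self-adjoint derivation of $\nt^\si$, and
\begin{equation}\label{norms}
\langle x,Bx\rangle=\tfrac12\|\delta x\|^2,\qquad\langle x,B^\si x\rangle=\tfrac T2\|(P\ox P)\delta x\|^2\qquad(x\in\nt^\si).
\end{equation}

Let $\fu$ be the orthogonal complement of $[\nt^\si,\nt^\si]$ in $\nt^\si$. It generates $\nt^\si$. The set $\Pi$ of degrees occurring in $\fu$ is the set of simple roots of $\gt^\si$ in the sense of Borcherds \cite{Bo}. Since $\delta^\si$ kills $\fu$, we obtain:
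\begin{equation}\label{eig}
D\text{ is the derivation that acts on }\fu_\beta\text{ by the scalar }c^\si(\beta).
\end{equation}

\begin{prop}\label{weyl}
The cocycle $\Omega$ is a coboundary if and only if there is $\rho_\si\in P\h^*$ with $(\rho_\si,\beta)=\frac12(\beta,\beta)$ for all $\beta\in\Pi$. In that case $\Omega(y,x)=(\varrho-\rho_\si)([y,x])$, with the functional extended by zero on $\n^\si\oplus\n^\si_+$.
\end{prop}
\begin{proof}
As $\Omega$ has weight zero, it is a coboundary exactly when $\Omega(y,x)=\mu([y,x])$ for some $\mu\in P\h^*$, extended by zero. By Proposition \ref{coc}, this means that $D=T(\mu,\cdot)$ on $\nt^\si$. By \eqref{eig}, it means that $c^\si(\beta)=T(\mu,\beta)$ on $\Pi$. Put $\rho_\si=\varrho-\mu$.
\end{proof}

The next identity is a quantitative form of the non-vanishing of brackets; compare \cite[Theorem 1]{Ma}.

\begin{lem}\label{pos}
Let $u,v\in\nt$ have degrees $\beta\ne\gamma$ with $\hgt\beta\le\hgt\gamma$, and let $u$ be an eigenvector of $\si$. Then
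\[
\|[u,v]\|^2=\|[u^*,v]\|^2-(\beta,\gamma)\|u\|^2\|v\|^2 .
\]
In particular $(\beta,\gamma)\le0$ for distinct $\beta,\gamma\in\Pi$.
\end{lem}
\begin{proof}
The element $[u^*,u]$ lies in $\h$ and is fixed by $\si$, so it equals $\|u\|^2h_\beta$. Also $[u^*,v]\in\nt$. The identity follows from
\[
\|[u,v]\|^2=\langle v,[[u^*,u],v]\rangle+\langle v,[u,[u^*,v]]\rangle .
\]
If $u,v\in\fu$, then $[u^*,v]$ lies in $\nt^\si$ and is orthogonal to $\nt^\si$. So it vanishes.
\end{proof}

In finite type, $\gt^\si$ is reductive and $\Pi$ is a base of its root system. So Proposition \ref{weyl} gives Theorem \ref{types}(i).

\subsection{Affine type}\label{aff}
Let $\nu$ be the null root of $\gt$. The form is positive semidefinite on the real span of the roots, with radical $\R\nu$. Join two elements of $\Pi$ if they are not orthogonal. Call a connected component $\Sigma$ \emph{null} if $\sum_{\beta\in\Sigma}n_\beta\beta\in\R\nu$ for some nonzero, finitely supported real vector $n$.

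By Lemma \ref{pos}, replacing $n_\beta$ by $|n_\beta|$ does not increase the norm of this sum. So $\sum|n_\beta|\beta\in\R\nu$ as well. An element of $\Sigma$ adjacent to the support of $n$, but outside it, would pair negatively with this vector. Hence the support is all of $\Sigma$. It follows that the vectors $n$ form a line spanned by a positive vector. Normalize it by $\sum n_\beta\beta=\nu$, and put
\[
g_\Sigma=\tfrac12\sum_{\beta\in\Sigma}n_\beta(\beta,\beta).
\]
If $\Sigma$ is a single isotropic root, then $g_\Sigma=0$. Otherwise $g_\Sigma>0$ is the dual Coxeter number of the affine system $\Sigma$, in the normalization given by $\nu$ and $(\cdot,\cdot)$.

\begin{proof}[Proof of Theorem \ref{types}(ii)]
In a real linear relation on $\Pi$, the partial sums over the components are mutually orthogonal and add up to zero. So each is isotropic. Hence all relations are spanned by the differences of the expressions for $\nu$ coming from two null components. The function $\frac12(\beta,\beta)$ on $\Pi$ therefore extends linearly exactly when the $g_\Sigma$ agree. Apply Proposition \ref{weyl}.
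\end{proof}

\subsection{Indefinite type}
\begin{proof}[Proof of Theorem \ref{types}(iii)]
We show that the largest eigenvalue of $D$ grows quadratically with the height.

There is an element $\theta$ of the root lattice, with positive coefficients, such that $(\theta,\alpha_i)<0$ for all $i$ \cite[Theorem 4.3]{Kac}. Summing over its $\si$-orbit, we may assume $\si\theta=\theta$. All $n\theta$, $n\ge1$, are roots \cite[Lemma 5.3]{Kac}. Choose eigenvectors $y_n\in\nt$ of $\si$ with $\h$-weight $-n\theta$. The vector $(\ad y_{2n})^{T-1}(\ad y_n)^Ty_{2n}$ is nonzero by Lemma \ref{pos}. It is $\si$-invariant, since each of $y_n$, $y_{2n}$ occurs $T$ times. After replacing $\theta$ by $3T\theta$, we therefore have nonzero $e_n\in\nt^\si$ of $\h$-weight $-n\theta$ for every $n\ge1$. Put $\kappa=-(\theta,\theta)>0$.

Since $\si$ is nontrivial on $\n$, some orbit of generators spans an eigenvector $f$ with eigenvalue $\zeta\ne1$. Put
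\[
u=[f,e_n],\qquad v=(\ad f)^{T-1}e_{2n},\qquad x=[u,v].
\]
For large $n$, the vectors $u$ and $v$ are nonzero by Lemma \ref{pos}. Their eigenvalues are $\zeta$ and $\zeta^{-1}$, so $x\in\nt^\si$. The same lemma gives
\[
\|x\|^2\ge(2\kappa n^2-O(n))\,\|u\|^2\|v\|^2 .
\]
Since $Pu=0$,
\[
\|x\|^2=\langle u\ox v,(1-P\ox P)\delta x\rangle\le\|u\|\,\|v\|\,\|(1-P\ox P)\delta x\| .
\]
Together these give $\|(1-P\ox P)\delta x\|^2\ge(2\kappa n^2-O(n))\|x\|^2$.

Each $\h$-weight occurring in $x$ is $-3n\theta$ minus a sum of $T$ simple roots. On these weights $B=c=\frac92\kappa n^2+O(n)$. Also $c^\si(\deg x)=\frac92T\kappa n^2+O(n)$. So \eqref{norms} gives
\begin{align*}
\langle x,Dx\rangle&=c^\si(\deg x)\|x\|^2-T\langle x,Bx\rangle+\tfrac T2\|(1-P\ox P)\delta x\|^2\\
&\ge(T\kappa n^2-O(n))\|x\|^2 .
\end{align*}

Suppose that $c^\si(\beta)\le A\hgt\beta$ on $\Pi$ for some constant $A$. By \eqref{eig}, the eigenvalues of $D$ in the degree of $x$ would be at most $A\hgt(\deg x)=O(n)$, a contradiction. Thus $c^\si(\beta)/\hgt\beta$ is unbounded on $\Pi$. So $c^\si$ is not linear on $\Pi$, and $\Omega$ is not a coboundary. Moreover $\Pi$ is infinite.

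Finally, $[\fu^*,\fu]\subset\h^\si$ by the proof of Lemma \ref{pos}. Consider the subalgebra generated by $\h^\si$ and the $\fu_\beta$, $\fu^*_\beta$ with $\hgt\beta\le n$. It meets $\nt^\si$ in the subalgebra generated by these $\fu_\beta$, so it is proper. These subalgebras increase to $\gt^\si$, which is therefore not finitely generated.
\end{proof}

\subsection{Diagram automorphisms}
\begin{proof}[Proof of Theorem \ref{types}(iv)]
Now each $P\alpha_i$ lies in $\Pi$, with $\fu_{P\alpha_i}$ spanned by an orbit sum. So any $\rho_\si$ as in Proposition \ref{weyl} agrees with $\varrho$ on $Q$. Hence $\Omega=0$ whenever it is a coboundary. The orbit sums generate $\nt^\si$ exactly when $\Pi=\{P\alpha_i\}$, and in that case $\Omega=0$.

In finite type $\Pi$ is linearly independent, so $\Pi=\{P\alpha_i\}$. In indefinite type $\Pi$ is infinite and $\Omega\ne0$. In affine type the $P\alpha_i$ form a null component $\Sigma$. Any other element of $\Pi$ is orthogonal to all of $Q$, so it is a null component with $g=0$. If $\si$ has at least two orbits, then $g_\Sigma>0$, and by (ii) $\Omega$ vanishes only if there is no such element. If $\si$ has one orbit, the diagram is $A_n^{(1)}$, all degrees are isotropic, and $\Omega=0$.
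\end{proof}

\begin{rem}
Proposition \ref{weyl} reduces disconnected diagrams to connected ones. The condition splits over the cycles of components. For a cycle of length $s$, it is the condition for $\si^s$ on one component, with the form on degrees divided by $s$.
\end{rem}

\begin{exmp}
Take type $A_2$ with $T=2$, $\si F_i=-F_i$ and roots of norm $2$. For $x=[F_1,F_2]$ we get $\Omega(x^*,x)=1$. So beyond diagram automorphisms, $\Omega$ can be a nonzero coboundary. To check this against the arrangement, take $N=0$ and $\lambda=\alpha_1+\alpha_2$. Let $X$ be the difference of the two flags $\C^2\supset(t_1=\pm t_2)\supset\{0\}$. Then $G(X,X)=4(1+(\Lambda_0,\lambda))$, $\pi X=\pm4xv_0$ and $|W|=4$, as Theorem \ref{main} requires.
\end{exmp}

\begin{exmp}
Take $D_4^{(1)}$ with central node $0$, roots of norm $2$, $T=4$ and $\si=(1234)$. Put $x_{ij}=[[F_0,F_i],F_j]\in\nt$, $x=x_{12}+x_{23}+x_{34}+x_{41}$ and $x'=x_{13}+x_{24}$. In this degree $c^\si=6$ and $B^\si x=4(x+x')$. So $Dx=2x-4x'$ and $\Omega(x^*,x)=2$. Multiplying by $|W|=8$ and reversing the weights gives the value $-16$ found by counting hyperplanes in \cite[\S8]{VY}.
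\end{exmp}

\section{Weight function and Bethe vectors}\label{wf}
\subsection{Non-vanishing}
Regard $\mathcal A^m$ as a space of logarithmic forms. For $t$ in the complement of $\mathcal C$, let $X(t)\in\F^m$ be the functional that sends $f\,dt_1\wedge\dots\wedge dt_m$ to $f(t)$. The \emph{weight function} is $\Psi(t)=\pi X(t)\in M_\lambda$. The master function is $\Phi=\sum_Ha(H)\log l_H$, where $l_H=0$ is an equation of $H$.

We use the following consequence of \cite[Theorems 9.13 and 9.14]{V}: \emph{the functionals $G(\cdot,X(t))$ attached to distinct isolated critical points of $\Phi$ are linearly independent}. Hyperplanes of weight zero may be discarded here. This input, and the next argument, are as in \cite[\S9.3]{VY}.

\begin{prop}\label{nonzero}
If $t$ is an isolated critical point of $\Phi$ in the complement of $\mathcal C$, then $S(\cdot,\Psi(t))\ne0$.
\end{prop}
\begin{proof}
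The group $W$ acts freely on the complement and preserves $d\Phi$. So the orbit of $t$ consists of $|W|$ isolated critical points. The vectors $g^{-1}X(t)$ are nonzero multiples of the values of $X$ at these points. By \eqref{avg}, $S(\pi'(\cdot),\Psi(t))$ is a combination of their functionals with nonzero coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{bethe}}
In \cite{ViY} the nodes $[i]$ are arbitrary. Replacing $(t_i,[i])$ by $(\omega t_i,\si[i])$ preserves the Bethe equations and rescales the Bethe vector, so we may choose them as in \S\ref{arr}. The equations of \cite[\S1]{ViY} are then $d\Phi=0$, provided the hyperplane $t_i=0$ has weight
\[
(\alpha_{[i]},\lambda_0)+\sum_{k=1}^{T-1}\frac{(\alpha_{[i]},\si^k\alpha_{[i]})}{\omega^k-1},\qquad\text{where }\lambda_0(h)=\sum_{k=1}^{T-1}\frac{\tr(\si^{-k}\ad h\,|\,\nt_+)}{1-\omega^k}.
\]
Pairing $k$ with $-k$ shows that the sum on the left equals $(\rho-T\varrho,\alpha_{[i]})$. So this is \eqref{wts} with $T\Lambda_0=\lambda_0+\rho-T\varrho$.

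By Theorem \ref{types}(i), which is trivial when $\si=1$, $M_0$ is the ordinary Verma module over $\g^\si$ with highest weight
\[
\mu=\Lambda_0+\varrho-\rho_\si=\tfrac1T(\lambda_0+\rho-T\rho_\si).
\]
For $h\in\h^\si$ we have $T\rho_\si(h)-\rho(h)=\frac12\sum_{k\ne0}\tr(\si^{-k}\ad h\,|\,\nt_+)$. Also $\tr(\si^{-k}\ad h\,|\,\nt)=-\tr(\si^k\ad h\,|\,\nt_+)$. The numbers $b_k=\frac1{1-\omega^k}-\frac12$ satisfy $b_{-k}=-b_k$. Therefore
\[
T\mu(h)=\sum_{k\ne0}b_k\tr(\si^{-k}\ad h\,|\,\nt_+)=\frac12\sum_{k\ne0}b_k\tr(\si^{-k}\ad h\,|\,\gt).
\]
The last expression defines a character of $\gt^\si$. So the irreducible quotient of $M_0$ is one-dimensional, and the quotient of $M$ by the kernel of $S$ is $\C v_0\ox\bigotimes_jL(\Lambda_j)$.

It follows that only the components of $X(t)$ at vertices with no zero coordinate contribute to the image of $\Psi(t)$ in this quotient. For fixed labels $(k_1,\dots,k_m)\in\Z_T^m$, these are the vertices of the ordinary discriminantal arrangement in the coordinates $\omega^{k_i}t_i$, with the same hyperplanes through them. By \cite{SV}, their contribution is the Schechtman--Varchenko weight function in the variables $\omega^{k_i}t_i$ and the letters $\si^{k_i}F_{[i]}$, multiplied by the Jacobian $\prod_i\omega^{k_i}$. Up to an overall sign, the sum over all labels is the formula for $\psi_\Gamma(t)$ in \cite[\S1]{ViY}. Its image is nonzero by Proposition \ref{nonzero}. \qed

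\end{document}
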